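\documentclass{amsart}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{nota}[thm]{}
\numberwithin{equation}{section}

\newcommand{\frm}{{\mathfrak m}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\title[Buchsbaum Stanley--Reisner rings and principal ideals]
{Minimal multiplicity of Buchsbaum Stanley--Reisner rings
via principal ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Terai and Yoshida
which bounds the multiplicity of a Buchsbaum Stanley--Reisner ring from
below, and asserts that a ring attaining the bound has linear resolution.
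Both statements are read off from one exact sequence, which resolves the
maximal ideal by the principal ideals of the faces.
We use neither local cohomology nor Hochster's formulas.
As an application, we show that the resolution remains linear
when the multiplicity is slightly larger than the bound.
\end{abstract}
\maketitle

\section*{Introduction}

Let $\Delta$ be a simplicial complex on $V=\{x_1,\ldots,x_n\}$, and let
$A=k[\Delta]$ be its Stanley--Reisner ring over a field $k$, with
homogeneous maximal ideal $\frm$.
If $A$ is Cohen--Macaulay, then its codimension and initial degree give a
lower bound on the multiplicity $e(A)$, and equality means that $A$ has
linear resolution; see \cite{EiGo}.
In \cite[Theorem 4.3]{TeYo}, Terai and Yoshida found the following
counterpart for Buchsbaum rings.

\par\vspace{1mm}\noindent
\textbf{Theorem \ref{Main}.}
Suppose that $A=k[\Delta]$ is Buchsbaum of dimension $d$, codimension
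$c\ge 1$ and initial degree $q$. Then
\[
 e(A)\ge \frac{c+d}{d}\binom{c+q-2}{q-2},
\]
and equality forces $A$ to have $q$-linear resolution.

\par\vspace{1mm}
The inequality comes from counting the facets through each vertex.
The difficulty lies in the case of equality, where one has to pass from
the links of the vertices to the whole complex.
Let us recall the known approaches.

Terai and Yoshida \cite[Theorem 4.4]{TeYo} bound the $a$-invariant of $A$
by means of Hochster's formula on local cohomology and the canonical
module, and then apply a theorem of Hoa and Miyazaki \cite{HoMi}.
Goto and Yoshida \cite{GoYo} extended the notion of minimal multiplicity
to all homogeneous Buchsbaum algebras. Their proof of linearity rests on
Goto's multiplicity formula for Buchsbaum rings and on a criterion of
Eisenbud and Goto.
The shortest route that we can assemble from the later literature replaces
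\cite[Theorem 4.4]{TeYo} by the general inequality
\[
 \reg k[\Delta]\le 1+\max_i \reg k[\link_\Delta\{x_i\}];
\]
see \cite[Lemma 5.1]{HaWo}, \cite[Proposition 3.2]{CKV} and
\cite[Proposition 4.9]{CHHKTT}.
This inequality requires a study of the induced subcomplexes of $\Delta$.
In \cite{CKV} one combines Hochster's formula on Betti numbers with
a vertex-minimal cycle. In \cite{CHHKTT} one deletes the vertices by
induction, using the fact that a deletion cannot raise the regularity
(\cite[proof of Lemma 2.10]{DHS}).

\par\vspace{1mm}
The purpose of this paper is to show that none of this is needed.
We look at the exact sequence
\[
 \cdots\longrightarrow \bigoplus_{i<j<l}x_ix_jx_lA
 \longrightarrow \bigoplus_{i<j}x_ix_jA
 \longrightarrow \bigoplus_{i}x_iA
 \longrightarrow \frm\longrightarrow 0 .
\]
When $A$ is Buchsbaum, it is a \textit{free} resolution of $\frm$ over a
linear Noether normalization. Its first term has rank $d\cdot e(A)$, and
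the inequality just counts the basis elements of degree less than $q$.
Equality says that there are no others. Each step to the left
multiplies by one variable, so it raises the degrees of the generators by
at most one. Hence $\reg\frm\le q-1$, which is what we want.

The count of facets is that of \cite{TeYo}, with the Cohen--Macaulay
estimate of \cite{EiGo} written out.
The sequence is the usual Mayer--Vietoris complex of the ideals $x_iA$;
a related complex, made of the stars of faces, is the partition complex
used by Adiprasito and Yashfe \cite{AdYa} to reprove the theorems of
Reisner and Schenzel.
Our contribution is the observation that this sequence settles the case
of equality at once.

\par\vspace{1mm}
The paper is organized as follows.
Section 1 collects the textbook facts that we use.
In Section 2, we prove Theorem \ref{Main}.
In Section 3, which is not needed for that proof, we show that the same
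argument gives a $q$-linear resolution whenever $e(A)$ exceeds the bound by
at most $q/d$.

\section{Preliminaries}

Throughout, $\Delta$ has dimension $d-1\ge 0$ and contains $\{x_i\}$ for
every $i$. We put $S=k[x_1,\ldots,x_n]$, $A=S/I_\Delta$ and
$c=\codim A=n-d\ge 1$. We let $q=\indeg A\ge 2$ be the least degree of a
nonzero element of $I_\Delta$. All modules are finitely generated graded
$S$-modules. Our general references are \cite{BrHe}, \cite{Ei} and
\cite{St}.

\begin{nota}[\textbf{Principal ideals of faces}]\label{Faces}
The monomials $u$ whose support $\supp u$ is a face form a $k$-basis of
$A$, and $e(A)$ is the number of faces with $d$ elements.
For $F\in\Delta$ put $x_F=\prod_{x_i\in F}x_i$.
Comparing monomial bases, we have
\[
 x_FA\cong \bigl(k[\link_\Delta F][\,x_i : x_i\in F\,]\bigr)(-\#F).
\]
Recall that $A$ is Buchsbaum if and only if $\Delta$ is pure and
$k[\link_\Delta F]$ is Cohen--Macaulay for all nonempty $F\in\Delta$
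(\cite{Sch}; see \cite[Chapter II, Theorem 8.1]{St}).
In this case, for each nonempty face $F$, \textit{the module $x_FA$ is
Cohen--Macaulay of dimension $d$, and $e(x_FA)$ is the number of facets
containing $F$.} This is our only use of the Buchsbaum property.
\end{nota}

\begin{nota}[\textbf{Regularity}]\label{Reg}
Put $\reg M=\sup\{j-i \mid \Tor^S_i(M,k)_j\ne 0\}$.
Since $\indeg A=q$, the ring $A$ has \textit{$q$-linear resolution} if and
only if $\reg A\le q-1$.
The long exact sequence of $\Tor$ gives the following rules
(\cite[Corollary 20.19]{Ei}):
\begin{enumerate}
\item[(a)] $\reg M\le\max\{\reg N,\ \reg M/N\}$ for a submodule
 $N\subseteq M$.
\item[(b)] $\reg M\le\max_p\{\reg P_p-p\}$ if
 $0\to P_s\to\cdots\to P_0\to M\to 0$ is exact.
\end{enumerate}
\end{nota}

\begin{nota}[\textbf{Artinian reduction}]\label{Art}
An extension of $k$ affects neither the Betti numbers nor the
Cohen--Macaulay property of the links, so we assume that $k$ is infinite.
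Fix a linear system of parameters $\theta=\theta_1,\ldots,\theta_d$ of
$A$, and write $\overline{M}=M/\theta M$ for any module $M$.
Thus $\overline{S}$ is a polynomial ring in $c$ variables.
If $M$ is a Cohen--Macaulay $A$-module of dimension $d$, then
\begin{equation}\label{eq:CM}
 e(M)=\dim_k\overline{M}
 \qquad\text{and}\qquad
 \reg M\le\max\{j\mid \overline{M}_j\ne 0\}.
\end{equation}
Indeed, $\theta$ is an $M$-regular sequence. So the Hilbert series of $M$
is that of $\overline{M}$ divided by $(1-t)^d$, and
$\Tor_i^S(M,k)_j\cong\Tor_i^{\overline{S}}(\overline{M},k)_j$.
By the Koszul complex, the last space is a subquotient of a direct sum of
copies of $\overline{M}_{j-i}$.
\end{nota}

\section{Minimal multiplicity and linear resolution}

In this section, we prove the theorem of Terai and Yoshida.
The standing assumptions $c\ge 2$ and $q\le d$ of \cite[Section 4]{TeYo}
are not required.

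\begin{thm}[\textbf{Terai--Yoshida}]\label{Main}
Suppose that $A=k[\Delta]$ is Buchsbaum, with $\dim A=d$, $\codim A=c$ and
$\indeg A=q$. Then
\begin{enumerate}
\item $\displaystyle e(A)\ge\frac{c+d}{d}\binom{c+q-2}{q-2}$.
\item If $(1)$ is an equality, then $A$ has $q$-linear resolution.
\end{enumerate}
\end{thm}

We begin with the exact sequence. For $0\le p\le d-1$, put
\[
 P_p=\bigoplus_{F\in\Delta,\ \#F=p+1} x_FA\cdot[F],
\]
where the symbol $[F]$ has degree zero and only labels the summand.
For $F=\{x_{i_0},\ldots,x_{i_p}\}$ with $i_0<\cdots<i_p$ and $u\in x_FA$,
define
\[
 \partial(u[F])=\sum_{j=0}^p(-1)^j\,u\,[F\setminus\{x_{i_j}\}],
\]
where $u[\emptyset]$ means $u\in\frm$.
This map is $S$-linear of degree zero.

\begin{lemma}\label{Exact}
The sequence $0\to P_{d-1}\to\cdots\to P_0\to\frm\to 0$ is exact.
\end{lemma}

\begin{proof}
A nonzero monomial $u\in\frm$ lies in $x_FA$ if and only if
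$F\subseteq\supp u$. So the sequence is the direct sum, over all such $u$,
of the augmented chain complexes of the simplices on the nonempty sets
$\supp u$. These are exact.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{Main}$]
By \ref{Faces}, we may apply \eqref{eq:CM} to $x_FA$ for every nonempty
face $F$.

(1) Since $I_\Delta$ vanishes in degrees less than $q$, the surjection
$S(-1)\to x_iA$ is bijective in those degrees. Hence so is
$\overline{S}(-1)\to\overline{x_iA}=x_iA/\theta x_iA$.
There are $\binom{c+q-2}{q-2}$ monomials of degree at most $q-2$ in $c$
variables, and therefore
\begin{equation}\label{eq:count}
 e(x_iA)=\binom{c+q-2}{q-2}+\dim_k\,[\overline{x_iA}]_{\ge q}.
\end{equation}
Each facet has $d$ vertices, so $\sum_i e(x_iA)=d\cdot e(A)$.
Summing \eqref{eq:count} over the $c+d$ vertices, we obtain (1).

(2) If equality holds, then every $\overline{x_iA}$ vanishes in degrees
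$\ge q$. Let $F$ be a face with $p+1$ elements and choose $x_i\in F$.
Multiplication by $x_{F\setminus\{x_i\}}$ maps $x_iA$ onto $x_FA$ and
raises degrees by $p$. Hence $\overline{x_FA}$ vanishes in degrees
$\ge q+p$, and $\reg P_p\le q-1+p$ by \eqref{eq:CM}.
Now Lemma \ref{Exact} and \ref{Reg}(b) give $\reg\frm\le q-1$.
Since $A/\frm=k$ has regularity $0$, we get $\reg A\le q-1$ by
\ref{Reg}(a).
\end{proof}

The next example displays the sequence as a free resolution, as described
in the Introduction.

\begin{exam}[\textbf{M\"obius band}; cf.\ {\cite[Example 4.6]{TeYo}}]
Let $\Delta$ have the five facets $\{x_i,x_{i+1},x_{i+2}\}$, with indices
modulo $5$. The links of the vertices are paths, so $A$ is Buchsbaum.
We have $c=2$, $d=q=3$ and $e(A)=5$, which is equal to the bound.
Over $R=k[\theta_1,\theta_2,\theta_3]$,
\begin{align*}
 x_iA&\cong R(-1)\oplus R(-2)^2, & x_ix_{i+1}A&\cong R(-2)\oplus R(-3),\\
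 x_ix_{i+2}A&\cong R(-2), & x_ix_{i+1}x_{i+2}A&\cong R(-3).
\end{align*}
Thus the sequence of Lemma \ref{Exact} is
\[
 0\to R(-3)^5\to R(-2)^{10}\oplus R(-3)^5\to R(-1)^5\oplus R(-2)^{10}
 \to\frm\to 0,
\]
and $P_p$ is generated in degrees at most $2+p$.
\end{exam}

\section{Multiplicity close to the bound}

In this section, we show that the proof above tolerates a few vertices
which lie in too many facets. This is useful because the bound in
Theorem \ref{Main} need not be an integer.

\begin{thm}\label{Near}
Let $A$ be as in Theorem $\ref{Main}$, and let $W$ be the set of vertices
which lie in more than $\binom{c+q-2}{q-2}$ facets.
If $\#W\le q$, then $A$ has $q$-linear resolution.
In particular, this is the case if
\[
 e(A)\le\frac{c+d}{d}\binom{c+q-2}{q-2}+\frac{q}{d}.
\]
\end{thm}

\begin{proof}
Put $U=V\setminus W$ and $J=UA$.
Keep only the summands of the $P_p$ with $F\subseteq U$.
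They form a resolution of $J$, by the proof of Lemma \ref{Exact} with
$U\cap\supp u$ in place of $\supp u$.
By \eqref{eq:count}, $\overline{x_iA}$ vanishes in degrees $\ge q$ for all
$x_i\in U$. Hence $\reg J\le q-1$, as in the proof of
Theorem \ref{Main}(2).

Every set of fewer than $q$ vertices is a face, and $\#W\le q$.
So $A/J$ is either the polynomial ring $k[W]$ or its quotient by one
monomial of degree $q$. In both cases $\reg A/J\le q-1$.
Therefore $\reg A\le q-1$ by \ref{Reg}(a).

Finally, summing \eqref{eq:count} gives
$\#W\le d\cdot e(A)-(c+d)\binom{c+q-2}{q-2}$, which proves the last
assertion.
\end{proof}

\begin{remark}
For $d=q=3$ and $e(A)=(n-1)^2/3$, the multiplicity exceeds the bound by
$1/3$. So Theorem \ref{Near} contains the linearity statement which is
proved by means of the canonical module in \cite[Lemma 4.11]{TeYo}.
\end{remark}

\begin{exam}
One cannot in general replace $q/d$ by $(q+1)/d$ in Theorem \ref{Near}.
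Let $\Delta$ be the disjoint union of an edge and the boundary of a
triangle. Then $A$ is Buchsbaum with $d=q=2$, $c=3$ and
$e(A)=4=\frac52+\frac32$.
But $I_\Delta$ has minimal generators of degrees $2$ and $3$, so the
resolution is not linear.
\end{exam}

\end{document}
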